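\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rat}{\overline{H}_{c}}
\newcommand{\bV}{\overline{\Delta}_c}

\title{A short proof of the block theorem for restricted rational Cherednik algebras of $G(m,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Martino's description of the blocks of the restricted rational Cherednik algebra of $G(m,1,n)$, for all complex parameters. The central elements that separate the blocks come from the single monomial $x_1\cdots x_ny_1\cdots y_n$ by a substitution, and block idempotents are evaluated on an invariant vector of least degree.
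\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The blocks of a restricted rational Cherednik algebra $\rat$ divide the irreducible representations of a complex reflection group into Calogero--Moser families. For $W=G(m,1,n)$ and rational parameters, these families were found using quiver varieties, see \cite{G2}, \cite{GM} and \cite{M1}. Martino determined them for all parameters in \cite[Theorem 5.5]{M2}. The purpose of this note is to give a simpler proof of his theorem.

\subsection{}\label{mainthm}
To each $m$-multipartition $\blambda=(\lambda^0,\dots,\lambda^{m-1})$ of $n$ is attached a baby Verma module $\bV(\blambda)$, see \ref{babyVs} and \ref{irreps}. The numbers $a_k$ below are the linear functions of $c$ given in \ref{DOops}, and $\Res_{\lambda^k}$ is the generating function of the contents of $\lambda^k$.

\begin{thm}[Martino]
Let $c=(\kappa,c_1,\dots,c_{m-1})\in\C^m$ be arbitrary. For $m$-multipartitions $\blambda,\bmu$ of $n$, the modules $\bV(\blambda)$ and $\bV(\bmu)$ belong to the same block of $\rat$ if and only if
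\begin{equation}\label{residues}
\sum_{k=0}^{m-1}x^{a_k}\Res_{\lambda^k}(x^{-\kappa})=\sum_{k=0}^{m-1}x^{a_k}\Res_{\mu^k}(x^{-\kappa}).
\end{equation}
\end{thm}

\subsection{}
As in \cite{M2}, condition \eqref{residues} is necessary because the Dunkl--Opdam elements $z_i$ give central elements $(u+z_1)\cdots(u+z_n)$, $u\in\C$. When $u$ and the $c_l$ are zero, this product is the monomial $x_1\cdots x_ny_1\cdots y_n$, whose centrality is read off from the defining relations. We observe that the general case follows by a substitution of the form $y_i\mapsto y_i+x_i^{-1}(u+\theta(g_i))$.

For sufficiency, we apply a block idempotent to a $W$-invariant vector of least degree in a baby Verma module. Every invariant operator of negative degree kills this vector. It follows that the idempotent acts as a polynomial in the central elements above, and that the polynomial does not depend on the module.

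\subsection{Relation to earlier work}
In \cite[Section 4]{M2} centrality is proved by a long induction, and a second proof, due to Griffeth, uses Jack polynomials. The shortest earlier route we know of is through the intertwiners of \cite[Section 5]{Gr} or Webster's presentation \cite[Section 2]{Web}. There one proves that the $z_i$ commute, that they satisfy graded Hecke relations, that symmetric polynomials in them therefore commute with $W$, and that two further generators permute them cyclically. We use none of these facts, not even the commutativity of the $z_i$.

The proof of sufficiency in \cite{M2}, repeated in positive characteristic in \cite{BM}, rests on two general theorems. One is the theorem of Etingof and Ginzburg that every diagonal invariant lifts to the centre of $H_c$. The other is M\"uller's theorem, by which characters of that centre determine blocks. Our argument needs neither, since it never lifts anything to the centre. A finer study of the centre, through the fixed point scheme of its spectrum, can be found in \cite{KS}.

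Several ideas are borrowed. The choice of central elements, their evaluation by Jucys--Murphy elements, and the sorting of Weyl's generators by degree are Martino's. Factorisations like that of Lemma \ref{monomial} are familiar in the theory of Dunkl operators. Our substitution combines the term contributed by the hyperplane $x_i=0$ to the Dunkl operators of \cite{DO} with the classical limit of conjugation by $(x_1\cdots x_n)^u$, compare \cite[2.4]{BEF}. The lowest invariant vector is used for other purposes in \cite[5.6]{G1} and \cite{BR}, and our use of it imitates the Harish-Chandra projection. The only results that we quote without proof are the standard ones stated in \ref{definition}, \ref{babyVs} and \ref{irreps}.

\section{Rational Cherednik algebras for $G(m,1,n)$}

\subsection{}\label{definition}
Fix $m,n\geq1$ and a primitive $m$th root of unity $\eta$. Let $V$ have basis $y_1,\dots,y_n$, with dual basis $x_1,\dots,x_n$. The group $W=G(m,1,n)\subset GL(V)$ is generated by the transpositions $s_{ij}$ of the basis and by the elements $g_i$, where $g_i$ multiplies $y_i$ by $\eta$ and fixes the other $y_j$. Fix $c=(\kappa,c_1,\dots,c_{m-1})\in\C^m$, and for $i\neq j$ put
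\[
\gamma_{ij}=-\kappa\sum_{l=0}^{m-1}s_{ij}g_i^{-l}g_j^l .
\]
Reindexing the sum shows that $\gamma_{ij}=\gamma_{ji}$ and $\gamma_{ij}g_i=\gamma_{ij}g_j$.

The rational Cherednik algebra $H_c$ at $t=0$ is the quotient of $T(V\oplus V^*)\rtimes W$ by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
\begin{align}
[y_i,x_i]&=\sum_{j\neq i}\gamma_{ij}-\sum_{l=1}^{m-1}c_l(1-\eta^{-l})g_i^l,\label{relii}\\
[y_i,x_j]&=\kappa\sum_{l=0}^{m-1}\eta^{-l}s_{ij}g_i^{-l}g_j^l\qquad(i\neq j).\label{relij}
\end{align}
In particular $g_ix_i=\eta^{-1}x_ig_i$ and $g_iy_i=\eta y_ig_i$. We grade $H_c$ by $\deg x_i=1$, $\deg y_i=-1$ and $\deg W=0$. We also filter it, letting $F_d$ be the span of the words with at most $d$ letters from $V\oplus V^*$.

Write $\C[V]=\C[x_1,\dots,x_n]$ and $\C[V^*]=\C[y_1,\dots,y_n]$. The PBW theorem \cite[Theorem 1.3]{EG} says that multiplication $\C[V]\otimes\C W\otimes\C[V^*]\to H_c$ is bijective. Thus $\gr H_c=\C[X,Y]\rtimes W$, where $\C[X,Y]$ is the polynomial ring on the symbols $X_i,Y_i$ of the $x_i,y_i$.

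\subsection{The restricted algebra and baby Verma modules}\label{babyVs}
The subalgebras $\C[V]^W$ and $\C[V^*]^W$ are central in $H_c$, \cite[Proposition 3.6]{G1}. Factoring out their elements with zero constant term gives the finite-dimensional graded algebra $\rat$. For an irreducible $W$-module $E$, the baby Verma module $\bV(E)$ is the $\rat$-module induced from $E$, with the $y_i$ acting on $E$ by zero. It has a simple head, \cite[Proposition 4.3]{G1}, so each block idempotent acts on it by $0$ or $1$.

The module $\bV(E)$ is graded, and as a graded $W$-module it is the tensor product of $E$ with the coinvariant algebra of $\C[V]$. The coinvariant algebra is the regular representation of $W$, \cite{C}. Hence $\bV(E)$ contains nonzero $W$-invariant vectors.

\subsection{The Dunkl--Opdam elements}\label{DOops}
Following \cite{M2}, define numbers $H_0,\dots,H_{m-1}$ with sum zero by
\[
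-c_l(1-\eta^{-l})=\sum_{j=0}^{m-1}\eta^{-lj}H_j\qquad(1\leq l\leq m-1),
\]
and set $a_k=H_1+\dots+H_k$ for $0\leq k\leq m-1$. Then $H_k=a_k-a_{k-1}$, with indices read modulo $m$. Choose a polynomial $\theta$ with $\theta(\eta^k)=ma_k$ for all $k$. Fourier inversion gives
\[
-\sum_{l=1}^{m-1}c_l(1-\eta^{-l})\eta^{kl}=mH_k=\theta(\eta^k)-\theta(\eta^{k-1}),
\]
so relation \eqref{relii} can be written as
\begin{equation}\label{reltheta}
[y_i,x_i]=\sum_{j\neq i}\gamma_{ij}+\theta(g_i)-\theta(\eta^{-1}g_i).
\end{equation}
The Dunkl--Opdam elements are
\[
z_i=x_iy_i+\theta(g_i)+\sum_{j>i}\gamma_{ij}\qquad(1\leq i\leq n).
\]
Up to adding one scalar to all of them, these are the elements of \cite[3.2]{M2} at $t=0$.

\subsection{Central elements}\label{centralthm}
Define $\mathfrak{S}_1,\dots,\mathfrak{S}_n\in H_c$ by expanding the ordered product
\[
(u+z_1)(u+z_2)\cdots(u+z_n)=u^n+\mathfrak{S}_1u^{n-1}+\dots+\mathfrak{S}_n ,
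\]
and let $\mathfrak{Z}_c$ be the unital subalgebra that they generate. The next section gives a new proof of the following result, \cite[Theorem 3.4]{M2}.

\begin{thm}
The subalgebra $\mathfrak{Z}_c$ is central in $H_c$.
\end{thm}

\section{Proof of Theorem \ref{centralthm}}

\subsection{A central monomial}\label{monomial}
Let $H^\circ$ be the Cherednik algebra with parameter $(\kappa,0,\dots,0)$. Its Dunkl--Opdam elements are $z_i^\circ=x_iy_i+\sum_{j>i}\gamma_{ij}$. Put $\bx=x_1\cdots x_n$ and $\by=y_1\cdots y_n$.

\begin{lem}
In $H^\circ$ we have $z_1^\circ\cdots z_n^\circ=\bx\by$, and this element is central.
\end{lem}

\begin{proof}
For $i\neq j$, relation \eqref{relij} gives
\[
x_i[y_i,x_j]=-\gamma_{ij}x_j,\qquad [y_j,x_i]y_i=-y_j\gamma_{ij}.
\]
For a set $J$ of indices with $i\notin J$, write $x_J=\prod_{j\in J}x_j$ and $y_J=\prod_{j\in J}y_j$. Since $\gamma_{ij}$ commutes with $x_k$ and $y_k$ for $k\neq i,j$, moving one factor at a time past $x_iy_i$ gives
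\begin{equation}\label{move}
x_J\,x_iy_i=\Big(x_iy_i+\sum_{j\in J}\gamma_{ij}\Big)x_J,\qquad
x_iy_i\,y_J=y_J\Big(x_iy_i+\sum_{j\in J}\gamma_{ij}\Big).
\end{equation}
If $J=\{i+1,\dots,n\}$, the expression in parentheses is $z_i^\circ$. So $x_{J\cup\{i\}}y_{J\cup\{i\}}=z_i^\circ x_Jy_J$, and the product formula follows by descending induction on $i$.

If $J=\{j:j\neq i\}$, the expression in parentheses is $y_ix_i$ by \eqref{relii}. Then \eqref{move} reads $\bx y_i=y_i\bx$ and $x_i\by=\by x_i$. Hence $\bx\by$ commutes with all $x_i$ and $y_i$, and it is clearly $W$-invariant.
\end{proof}

\subsection{A substitution}\label{substitution}
The element $\bx^m\in\C[V]^W$ is central in $H_c$, and by the PBW theorem it is not a zero divisor. So $H_c$ embeds in $H_c[\bx^{-m}]$, where every $x_i$ is invertible.

\begin{lem}
For each $u\in\C$ there is an algebra homomorphism $\phi_u:H^\circ\to H_c[\bx^{-m}]$ which fixes $W$ and the $x_i$, and sends $y_i$ to
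\[
D_i=y_i+x_i^{-1}\big(u+\theta(g_i)\big).
\]
\end{lem}

\begin{proof}
We check the defining relations of $H^\circ$. Conjugation by $W$ transforms the $D_i$ in the same way as the $y_i$. The added term $x_i^{-1}(u+\theta(g_i))$ commutes with $x_j$ for $j\neq i$, and its commutator with $x_i$ is $\theta(\eta^{-1}g_i)-\theta(g_i)$. Together with \eqref{reltheta} this gives
\[
[D_i,x_j]=[y_i,x_j]\quad(j\neq i),\qquad [D_i,x_i]=\sum_{j\neq i}\gamma_{ij}.
\]
Finally, for $i\neq j$ we have $[y_i,x_j^{-1}]=-x_j^{-1}[y_i,x_j]x_j^{-1}=(x_ix_j)^{-1}\gamma_{ij}$. The added terms in $D_i$ and $D_j$ commute with each other, so
\[
[D_i,D_j]=[y_i,x_j^{-1}]\big(u+\theta(g_j)\big)-[y_j,x_i^{-1}]\big(u+\theta(g_i)\big)
=(x_ix_j)^{-1}\gamma_{ij}\big(\theta(g_j)-\theta(g_i)\big).
\]
This is zero because $\gamma_{ij}g_i=\gamma_{ij}g_j$.
\end{proof}

\subsection{Proof of Theorem \ref{centralthm}}
By construction $\phi_u(z_i^\circ)=u+z_i$. By Lemma \ref{monomial}, the product $(u+z_1)\cdots(u+z_n)$ therefore commutes with the image of $\phi_u$, which contains $W$, the $x_i$ and the $D_i$. It then also commutes with $y_i=D_i-x_i^{-1}(u+\theta(g_i))$, so it is central in $H_c$. As this holds for every $u\in\C$, each coefficient $\mathfrak{S}_k$ is central. \qed

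\section{Blocks of $\rat$}

\subsection{Multipartitions and representations of $W$}\label{irreps}
A box $b$ in row $i$ and column $j$ of a partition $\lambda$ has content $\ct(b)=j-i$, and $\Res_\lambda(x)=\sum_{b\in\lambda}x^{\ct(b)}$. Powers of $x$ with complex exponents are formal symbols. Thus \eqref{residues} says that the multiset
\begin{equation}\label{multiset}
\{\,a_k-\kappa\,\ct(b)\ :\ 0\leq k\leq m-1,\ b\in\lambda^k\,\}
\end{equation}
is the same for $\blambda$ and for $\bmu$.

Let $S^\lambda$ be the Specht module of a partition $\lambda$ of $r$. The Jucys--Murphy elements $\sum_{j<i}s_{ij}$, $1\leq i\leq r$, have a common eigenvector in $S^\lambda$ whose $r$ eigenvalues are the contents of the boxes of $\lambda$, see \cite{OV}. Conjugating by the longest permutation, we see that the same holds for the elements $\sum_{j>i}s_{ij}$.

The irreducible $W$-modules $V_{\blambda}$ are constructed as follows, \cite[Chapter 4]{JK}. Divide $\{1,\dots,n\}$ into intervals $I_0,\dots,I_{m-1}$ with $|I_k|=|\lambda^k|$. On $U=S^{\lambda^0}\otimes\dots\otimes S^{\lambda^{m-1}}$, let the symmetric group of $I_k$ act on the factor $S^{\lambda^k}$, and let $g_i$ act by $\eta^k$ for $i\in I_k$. Then $V_{\blambda}$ is the $W$-module induced from $U$. This is the labelling used in \cite{M2}, and we write $\bV(\blambda)=\bV(V_{\blambda})$.

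\subsection{Central characters}\label{Zchar}

\begin{lem}
The algebra $\mathfrak{Z}_c$ acts on $\bV(\blambda)$ by a character $\chi_{\blambda}$, and $\chi_{\blambda}=\chi_{\bmu}$ if and only if \eqref{residues} holds.
\end{lem}

\begin{proof}
The $y_i$ kill $1\otimes U\subset\bV(\blambda)$. On this subspace $\sum_lg_i^{-l}g_j^l$ acts by $m$ if $i$ and $j$ lie in the same interval, and by $0$ otherwise. So for $i\in I_k$ the element $z_i$ acts on $1\otimes U$ as
\[
m\Big(a_k-\kappa\sum_{j\in I_k,\ j>i}s_{ij}\Big).
\]
By \ref{irreps}, there is a nonzero vector in $1\otimes U$ on which $(u+z_1)\cdots(u+z_n)$ acts by
\[
\prod_{k=0}^{m-1}\prod_{b\in\lambda^k}\big(u+m(a_k-\kappa\,\ct(b))\big).
\]
This vector generates $\bV(\blambda)$, so by Theorem \ref{centralthm} the product acts by the same scalar on the whole module. As a polynomial in $u$, the scalar determines, and is determined by, the multiset \eqref{multiset}.
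\end{proof}

\subsection{A spanning set}\label{spanning}
Let $e=|W|^{-1}\sum_{w\in W}w$. For $q,r\geq0$ with $q\equiv r\pmod m$, put
\[
p_{q,r}=\sum_{i=1}^nx_i^qy_i^r\in H_c .
\]
This element commutes with $W$ and has degree $q-r$. Call it \emph{raising} if $q>r$ and \emph{lowering} if $q<r$.

\begin{lem}
The space $eH_ce$ is spanned by the elements $p^+fp^-e$, where $f\in\mathfrak{Z}_c$, $p^+$ is a product of raising elements and $p^-$ is a product of lowering elements. Empty products are allowed.
\end{lem}

\begin{proof}
We first recall why the symbols $P_{q,r}=\sum_iX_i^qY_i^r$ of the $p_{q,r}$ generate $\C[X,Y]^W$, a fact going back to Weyl \cite{Weyl}. The invariant ring is spanned by the sums
\[
\sum_{i_1,\dots,i_k\ \mathrm{distinct}}X_{i_1}^{q_1}Y_{i_1}^{r_1}\cdots X_{i_k}^{q_k}Y_{i_k}^{r_k},\qquad q_j\equiv r_j\pmod m .
\]
Such a sum differs from $P_{q_1,r_1}\cdots P_{q_k,r_k}$ by the terms in which some indices coincide. These make up sums of the same kind with smaller $k$, so induction on $k$ applies.

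The $P_{q,q}$ are polynomials in the elementary symmetric functions of $X_1Y_1,\dots,X_nY_n$, which are the symbols of $\mathfrak{S}_1,\dots,\mathfrak{S}_n$. Since $\C[X,Y]^W$ is commutative, it is therefore spanned by the symbols of the ordered products $p^+fp^-$, with $f$ a monomial in the $\mathfrak{S}_k$.

Now let $h\in eH_ce\cap F_d$. Its class in $F_d/F_{d-1}$ lies in $e(\gr H_c)e=\C[X,Y]^We$. Subtracting a suitable combination of elements $p^+fp^-e$ thus leaves an element of $eH_ce\cap F_{d-1}$, and we conclude by induction on $d$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
By Lemma \ref{Zchar}, we must show that $\bV(\blambda)$ and $\bV(\bmu)$ belong to the same block if and only if $\chi_{\blambda}=\chi_{\bmu}$. A central element has only one eigenvalue on a block, so the condition is necessary.

For the converse, take a block idempotent of $\rat$ and any preimage $h\in H_c$. Then $h$ acts on each $\bV(\bnu)$ by a scalar $\epsilon_{\bnu}\in\{0,1\}$. By Lemma \ref{spanning} we can write
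\begin{equation}\label{expansion}
ehe=f_0e+\sum_{j\geq 1}p_j^+f_jp_j^-e,\qquad f_j\in\mathfrak{Z}_c,
\end{equation}
where for each $j\geq1$ at least one of the products $p_j^+,p_j^-$ is nonempty.

Let $v\in\bV(\bnu)$ be a nonzero homogeneous $W$-invariant vector of least degree, which exists by \ref{babyVs}. A lowering element sends $v$ to an invariant vector of smaller degree, that is, to zero. Hence the $j$th term of the sum kills $v$ if $p_j^-$ is nonempty, and otherwise sends $v$ into a strictly higher degree. Applying \eqref{expansion} to $v$ and taking the component of degree $\deg v$, we obtain
\[
\epsilon_{\bnu}=\chi_{\bnu}(f_0).
\]
The element $f_0$ does not depend on $\bnu$. So if $\chi_{\blambda}=\chi_{\bmu}$, then every block idempotent acts by the same scalar on $\bV(\blambda)$ and on $\bV(\bmu)$, and the two modules belong to the same block. \qed

\medskip

\noindent\textbf{Remark.} In \cite[5.7]{M2} the blocks for the subgroups $G(m,d,n)$ are deduced from Theorem \ref{mainthm} by Bellamy's argument, \cite[Corollary 6.10]{B}. That deduction uses only the statement of the theorem, so it applies here without change.

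\end{document}
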